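# Words Along an Equator: Minimum-Area Homotopy on Every Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma_1$ and $\gamma_2$ be homotopic curves on a surface. Chambers and Wang computed the least area swept by a homotopy between them when the curves are simple paths and the surface is orientable. Nie, and later Chang, Fasy, McCoy, Millman, and Wenk, allowed self-intersections, but only in the plane. We remove both restrictions: a minimum-area homotopy between arbitrary paths or closed curves on any compact surface can be computed in polynomial time, with the surface as part of the input. For paths and for contractions, the minimum area is found in cubic time. The main tool is a new word, which records how a curve crosses a single simple closed curve passing through every face. More generally, we compute a least-area map of a surface $\Sigma$ with prescribed boundary curves, in polynomial time for each fixed $\Sigma$. The exponent grows linearly with the complexity of $\Sigma$. Under the Exponential Time Hypothesis this is optimal up to a logarithmic factor, even for one curve in the plane.

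## 1 Introduction

A *homotopy* deforms one curve on a surface into another. Its *area* is the area it sweeps, counted with multiplicity. Chambers and Wang [5] proposed the minimum homotopy area as a similarity measure for curves on surfaces. They computed it for two simple paths with common endpoints on an orientable surface, and for two simple closed curves in the plane.

Later work allows self-intersections but stays in the plane. Fasy, Karakoç, and Wenk [10] showed that an optimal contraction decomposes a curve into self-overlapping pieces. Nie [17] wrote a plane curve as a word in a free group and identified its homotopy area with the *cancellation norm* [2] of that word. This gives polynomial-time algorithms for contractions and for free homotopies. Ivanov [12] treated closed walks in the square grid and polygonal curves. Chang, Fasy, McCoy, Millman, and Wenk [6] identified Nie's word with the word of Blank [1], which records crossings with *cables* drawn from each face to infinity, and used it to construct an optimal homotopy. Recent analytic work [3] also concerns plane curves.

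Nie pointed out the obstacle to working on other surfaces: no efficient algorithm was available for the more general cancellation norms that arise there [17, Section 1]. Lifting to the universal cover, as in [5], reduces some cases to the plane, but two difficulties remain. On the sphere and the projective plane there is no point at infinity for the cables to reach, and an optimal contraction may have to sweep every face. For free homotopies on a surface of positive genus, the basepoint can travel along infinitely many different routes, and we do not know in advance which to use.

Contractions and free homotopies are maps of a disk and an annulus. The same question for a domain of any prescribed topology is the *Plateau–Douglas problem*; see [7] for its existence theory. If all control on the topology is dropped, one obtains the homology area of Chambers and Vejdemo-Johansson [4]. To our knowledge, no polynomial-time algorithm was known for prescribed topology on a general surface.

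### 1.1 Our Contributions

Let $n$ be the total complexity of the surface and the curves. The surface may be orientable or not, and may have boundary.

We first replace Blank's cables by an *equator*, a simple closed curve that visits every face. The crossings of a curve with the equator form a word of linear length. We prove that the minimum area of a contraction is the minimum cost of a non-crossing perfect matching of this word. This yields an $O(n^3)$-time algorithm for contractions and for paths on every surface (Section 3).

Next, we solve the Plateau–Douglas problem on every surface in time $(n+\kappa)^{O(\kappa)}$, where $\kappa\ge1$ is the first Betti number of the domain (Section 4). The constant in the exponent does not depend on the target surface. In particular, a minimum-area free homotopy between any two closed curves can be found in polynomial time. We do not optimize this polynomial in general. On the sphere and in the plane we obtain $O(n^5)$, whereas Nie's planar algorithm takes $O(m^5)$ time on words whose length $m$ can be quadratic in $n$.

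Finally, we show that the exponent $O(\kappa)$ cannot be improved to $o(\kappa/\log\kappa)$ unless the Exponential Time Hypothesis (ETH) fails (Section 5).

Several of our tools are classical. Preimages of a curve are *tracks* in the sense of Dunwoody [9], and they play the role of corridors in van Kampen diagrams. Ivanov [12] gave related algorithms for certain fixed group presentations. Our recurrence has the shape of the RNA folding recurrence [18]. Cutting a surface into a labeled polygon is the method of Culler [8] and Ol'shanskii [19] for quadratic equations in free groups, which correspond to fillings of area zero. Those equations are NP-hard when the topology is unbounded [11, 14]. Our task is to show that polynomially many labels suffice when area is being minimized on an arbitrary surface.

## 2 Background

This section fixes the input model and turns area into a finite sum. We use standard facts about surfaces and general position freely.

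### 2.1 Curves and Graphs

Let $S$ be a closed connected surface, and let $G$ be a graph embedded in $S$ whose faces are open disks. Each face $\varphi$ carries a positive density with total **area** $a(\varphi)\in(0,\infty]$. We write $a(S)$ for the sum of these areas and set $0\cdot\infty=0$.

Infinite areas let us include other surfaces. The plane is a sphere whose outer face has infinite area. A compact surface with boundary is closed up by gluing a face of infinite area to each boundary circle.

The input curves are walks in $G$, and they may repeat vertices and edges. Piecewise-linear curves on a triangulated surface take this form after being overlaid with the triangulation. Let $n$ be the number of edges of $G$ plus the total length of the walks. Adding or comparing two areas takes unit time.

**Theorem 1 (Contractibility Test [15, Theorem 1]).** *After preprocessing $G$ in linear time, one can decide in $O(\ell)$ time whether a closed walk of length $\ell$ is contractible in $S$.*

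### 2.2 Homotopies and Fillings

Let $\Sigma$ be a compact connected surface with nonempty boundary, and put $\kappa=1-\chi(\Sigma)$. Let $\Gamma\colon\partial\Sigma\to G$ trace a closed walk on each boundary circle. A **filling** of $\Gamma$ is a piecewise smooth map $f\colon\Sigma\to S$ that extends $\Gamma$. Define
$$
\operatorname{Area}(f)=\int_S \#f^{-1}(x)\,dx,
\qquad
\operatorname{Area}_\Sigma(\Gamma)=\inf_f \operatorname{Area}(f).
$$
The infimum ranges over fillings in all homotopy classes, and it is $\infty$ if there is no filling.

When $\Sigma$ is a disk, a filling is a contraction of a closed curve $\gamma$, and we write $\operatorname{Area}_H(\gamma)$. A homotopy between paths $\zeta_1,\zeta_2$ with common endpoints is a contraction of $\zeta_1\zeta_2^{-1}$. When $\Sigma$ is an annulus, a filling is a free homotopy between two closed curves, and we write $\operatorname{Area}_H(\gamma_1,\gamma_2)$.

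Choose a **marked point** $p_\varphi$ in each face, and let $P$ be the set of marked points. A filling is **regular** if every marked point is a regular value. The **cost** of a regular filling is
$$
\operatorname{cost}(f)=\sum_\varphi a(\varphi)\cdot\#f^{-1}(p_\varphi).
$$
The next lemma follows the argument that Nie uses in the plane [17, Section 4].

**Lemma 2 (Area Equals Cost).** *$\operatorname{Area}_\Sigma(\Gamma)$ is the minimum cost of a regular filling. If it is finite, it is the area of a filling that avoids all faces of infinite area.*

*Proof.* Let $f$ be a filling. By Sard's theorem, almost every point is a regular value. In each face choose a regular value $q_\varphi$ with the fewest preimages. Compose $f$ with a diffeomorphism that fixes $G$ and sends each $q_\varphi$ to $p_\varphi$. The result is regular and has cost at most $\operatorname{Area}(f)$.

Conversely, let $f$ be regular. Choose a small disk around each $p_\varphi$ that is evenly covered by $f$. Let $r\colon S\to S$ fix $G$, stretch each small disk over its face, and push the rest of the face into $G$. Then $\operatorname{Area}(r\circ f)=\operatorname{cost}(f)$, and $r\circ f$ avoids every face whose marked point $f$ avoids. A minimum exists because only finitely many cost values lie below any finite bound. ∎

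We call a regular filling of minimum cost **optimal**. The minimum cost makes sense for any curves in $S\setminus P$, and homotopies within $S\setminus P$ do not change it. We use the same notation for such curves. Since $S\setminus P$ deformation retracts onto $G$, they can always be replaced by walks.

## 3 From Curves to Equator Words

In this section we construct the equator word, show that its foldings measure area, and derive the cubic-time algorithm.

### 3.1 The Equator and Its Tracks

An **equator** is a simple closed curve $E$ in $S$ with the following properties.

- It passes through every marked point.
- It avoids the vertices of $G$ and crosses each edge at most twice, transversely.
- It is nonseparating if $S$ is not a sphere, and one-sided if $S$ is nonorientable.

**Lemma 3 (Equators Exist).** *An equator, together with a choice of marked points, can be computed in $O(n^2)$ time.*

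*Proof.* On the sphere, start with a small circle inside a face. Otherwise, take a spanning tree of the dual graph. Its fundamental cycles generate $H_1(S;\mathbb Z_2)$. Hence one of them is nonseparating, and one is one-sided if $S$ is nonorientable. Start with such a cycle. It crosses each edge at most once.

While some face is unvisited, there is an edge $e$ between a visited face and an unvisited one. The current curve does not cross $e$. Draw a path in the visited face from $e$ until it first meets the curve, and push a finger of the curve along this path and across $e$. This isotopy visits a new face and adds only two crossings, both on $e$. At the end, place the marked points on the curve. ∎

Fix an equator $E$ and a thin closed neighborhood $\nu$ of it. This neighborhood is an annulus or a Möbius band, fibered by short segments across $E$. We choose it so that $G\cap\nu$ is a union of fibers.

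A regular filling $f$ is transverse to $E$ near $f^{-1}(P)$ and along $\partial\Sigma$. A small perturbation elsewhere makes it transverse to $E$ without changing its cost. Then $f^{-1}(E)$ consists of disjoint circles and proper arcs, called **tracks**.

By stretching a thinner neighborhood of $E$ over $\nu$, we may also assume that $f^{-1}(\nu)$ is a disjoint union of **bands**, one around each track, whose fibers map homeomorphically to fibers of $\nu$. This changes neither the tracks nor the cost. We call such a filling **normal**, and we call the components of $f^{-1}(\partial\nu)$ its **rails**.

Define the **length** of a path in $E$ by charging $a(\varphi)$ for each visit to $p_\varphi$. Because $P\subset E$, every normal filling satisfies
$$
\operatorname{cost}(f)=\sum_{\text{tracks }\tau}\operatorname{length}(f|_\tau). \tag{1}
$$

### 3.2 Foldings of the Equator Word

In this subsection $S$ is orientable, so $E$ has two sides. We use the following property.

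> $(*)$ A loop in $S\setminus E$ that is contractible in $S$ is contractible in $S\setminus E$.

On the sphere this holds because both hemispheres are disks. In positive genus, $\pi_1(S)$ is an HNN extension of $\pi_1(S\setminus E)$, and the base group of an HNN extension embeds in it.

Let $\gamma$ be a contractible closed curve in $S$ that avoids $P$ and crosses $\nu$ along fibers. Its **equator word** is the sequence $x_1\cdots x_m$ of points at which it crosses $E$, each signed by the direction of the crossing. For an input walk, $m\le 2n$.

Let $\gamma[i,j]$ be the subpath from the $i$th crossing to the $j$th. For $i<j$, define
$$
\delta(i,j)=\min\{\operatorname{length}(\beta):\ \beta\text{ is a path in }E\text{ homotopic in }S\text{ to }\gamma[i,j]\},
$$
where homotopies fix endpoints. We set $\delta(i,j)=\infty$ if there is no such path or if the two crossings have the same sign.

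A **folding** is a partition of $\{1,\dots,m\}$ into pairs, no two of which alternate. Its cost is the sum of $\delta$ over its pairs. In the foldings of [6, 17], a letter pairs only with its inverse, and the unpaired letters carry the cost. Here every letter is paired, and the pairs carry the cost.

**Theorem 4 (Foldings Measure Area).** *$\operatorname{Area}_H(\gamma)$ is the minimum cost of a folding of the equator word of $\gamma$.*

*Proof.* Let $f$ be a normal filling by a disk. Its arc tracks are disjoint and join crossings of opposite signs, so they define a folding. The track joining $i$ to $j$ is homotopic in the disk to the boundary arc from $i$ to $j$. Its image is therefore a path in $E$ homotopic to $\gamma[i,j]$, and has length at least $\delta(i,j)$. By (1), the folding costs at most $\operatorname{cost}(f)$.

Conversely, take a folding of finite cost and draw its pairs as disjoint chords of a disk. Map the boundary by $\gamma$. Map the chord for $(i,j)$ to a path without backtracking that attains $\delta(i,j)$. The two crossings have opposite signs, so this map extends fiber by fiber from a band around the chord to $\nu\cong E\times[-1,1]$.

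The map defined so far lifts to the universal cover of $S$. Indeed, $\gamma$ lifts to a closed curve, and the path on each chord is homotopic to the corresponding subpath of $\gamma$. So the boundary of each remaining region is a loop in $S\setminus E$ that is contractible in $S$. By $(*)$, we can map the region into $S\setminus E$. The resulting filling meets $P$ only along the chords, and its cost is the cost of the folding. ∎

**Example.** Let $G$ consist of three edges $1,2,3$ joining the poles of a sphere, with three faces of area one. Let $E$ cross each edge once. Consider the walk with word
$$
\bar2\,1\,\bar2\,1\,\bar3\,2\,\bar3\,2\,\bar1\,3\,\bar1\,3 .
$$
A pair with opposite signs costs $0$ if its letters are inverse and $1$ otherwise. The position pairs $(4,5)$, $(3,6)$, $(8,9)$, $(7,10)$, $(1,12)$, $(2,11)$ form a folding of cost $3$. Cyclically adjacent pairs always cost $1$, so a cheaper folding would consist of six parallel chords with the middle four free. Inspection shows that none exists.

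The walk is null-homologous in $G$. A filling that misses a marked point therefore has degree zero at all three, and so has even cost. Thus every optimal contraction sweeps the whole sphere, and no choice of outer face reduces this instance to the plane.

### 3.3 Min-Area Contraction in Cubic Time

**Theorem 5 (Cubic-Time Contraction).** *On any surface, the minimum area of a contraction of a closed walk, or of a homotopy between two walks with common endpoints, can be computed in $O(n^3)$ time. An optimal homotopy can be constructed in polynomial time.*

*Proof.* It suffices to treat a closed walk $\gamma$. By Theorem 1 we may assume it is contractible. Maps of a disk lift to the orientation double cover with the same area, so we may also assume that $S$ is orientable.

We first compute $\delta$. The lengths of all arcs of $E$ between crossing points can be tabulated in $O(n^2)$ time. On the sphere, for crossings of opposite signs, $\delta(i,j)$ is the length of the shorter arc from $x_i$ to $x_j$.

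In positive genus, overlay $E$ with $G$ and contract all edges of $E$ except one. This gives a cellular graph of size $O(n)$ in which $E$ is a single loop $e$. The path $\gamma[i,j]$ becomes a closed walk $W_{ij}$ of length $O(n)$. Up to homotopy in $E$, the paths from $x_i$ to $x_j$ correspond bijectively to the powers $e^k$.

Since $E$ is nonseparating, some simple cycle of the dual graph crosses $e$ exactly once. If $W_{ij}$ is homotopic to $e^k$, then $k$ must be the signed number of crossings of $W_{ij}$ with this cycle. So there is only one candidate $k$, and $|k|=O(n)$. Theorem 1 tests $W_{ij}e^{-k}$ in $O(n)$ time. If the test succeeds and the signs are opposite, $\delta(i,j)$ is the length of the corresponding path without backtracking. Otherwise $\delta(i,j)=\infty$. All values of $\delta$ are thus found in $O(n^3)$ time.

Now let $M(i,j)$ be the minimum cost of a folding of positions $i,\dots,j$. Then $M(i,i-1)=0$, $M(i,i)=\infty$, and
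$$
M(i,j)=\min_{i<l\le j}\ \bigl\{\delta(i,l)+M(i+1,l-1)+M(l+1,j)\bigr\}.
$$
We obtain $M(1,m)$ in $O(n^3)$ time, and it equals $\operatorname{Area}_H(\gamma)$ by Theorem 4.

To construct the homotopy, follow the proof of Theorem 4. Each chord passes over $O(n^2)$ marked points, and each passage is one sweep of a face. The boundary of each remaining region retracts to a walk of polynomial length that is contractible in $G$. Free reduction contracts it with zero area. ∎

On the sphere, free homotopies need only one more observation.

**Corollary 6 (Free Homotopy on the Sphere).** *On the sphere and in the plane, $\operatorname{Area}_H(\gamma_1,\gamma_2)$ can be computed in $O(n^5)$ time.*

*Proof.* Consider an optimal normal filling by an annulus. If no track joins the two boundary circles, some core curve of the annulus avoids all tracks. Its image contracts within a hemisphere at no cost. The optimum is then $\operatorname{Area}_H(\gamma_1)+\operatorname{Area}_H(\gamma_2)$, a value that is always achievable.

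Otherwise, cut along an arc parallel to such a track and just outside its band. This gives a contraction of $\gamma_1\beta\gamma_2^{-1}\beta^{-1}$, for suitable basepoints and a path $\beta$ inside one hemisphere. Conversely, any contraction of a curve of this form glues to a free homotopy of the same cost.

The equator word of such a curve is a cyclic shift of the word of $\gamma_1$ followed by a cyclic shift of the word of $\gamma_2^{-1}$. There are $O(n^2)$ such words. On the sphere $\delta$ depends only on the letters, so each word takes $O(n^3)$ time. ∎

## 4 Free Homotopies and Fillings

We now let $S$ be any surface and $\Sigma$ any domain with $\kappa\ge1$. We show that some optimal filling can be cut into a disk along $O(\kappa)$ paths, each taken from a list of polynomial size. Theorem 5 then applies to the disk.

### 4.1 Taming the Tracks

Two things could make a filling hard to describe: a track could wind around $E$ very many times, or there could be many closed tracks. The first will be ruled out by the following bound.

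**Lemma 7 (Area Bound).** *There is an absolute integer constant $c_0$ such that $K=c_0(n+\kappa)^4$ has the following property. If $a(S)<\infty$ and $\Gamma$ has a filling by $\Sigma$, then $\operatorname{Area}_\Sigma(\Gamma)\le K\cdot a(S)$.*

*Proof.* Contracting a spanning tree of $G$ does not change the minimum cost, so assume that $G$ has one vertex. Delete the edges of a dual spanning tree. What remains is a graph $G_0$ with one face, a polygon with at most $2n$ sides. (On the sphere, $G_0$ is a point.)

Each deleted edge can be pushed to the boundary of this polygon by sweeping every face of $G$ at most once. So, with area at most $n\cdot a(S)$, we can deform $\Gamma$ to walks $\Gamma_0$ in $G_0$ of total length $L\le2n^2$.

By Lemma 2 applied to $G_0$, we have $\operatorname{Area}_\Sigma(\Gamma_0)=d\cdot a(S)$, where $d$ is the least number of preimages of one marked point. The integer $d$ does not depend on the density. It remains to show that $d=O((L+\kappa)^2)$.

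*Case 1: $\chi(S)<0$.* We use geodesic straightening [20, Chapter 6]. The polygon has at least six sides, so we can realize it as a regular hyperbolic polygon with angle sum $2\pi$. Then $S$ is a hyperbolic surface of area at least $2\pi$, and the edges of $G_0$ are geodesic segments.

Divide $\Sigma$ into $O(L+\kappa)$ triangles with all vertices on $\partial\Sigma$, so that each boundary edge carries one edge of $\Gamma_0$ or a constant path. Take any filling, and replace the image of each edge by the homotopic geodesic. The boundary of each triangle lifts to a possibly degenerate geodesic triangle in the hyperbolic plane, which we fill with area less than $\pi$. The new filling has hyperbolic area $O(L+\kappa)$, so $d=O(L+\kappa)$.

*Case 2: $\chi(S)\ge0$.* Here $G_0$ has at most two edges, so it defines one of finitely many presentations of $\pi_1(S)$. The group is finite or contains $\mathbb Z^2$ with finite index. Hence a contractible walk of length $\ell$ can be contracted with $O(\ell^2)$ sweeps of the face.

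Cut $\Sigma$ into a disk along $\kappa$ disjoint arcs whose endpoints map to the vertex. The boundary of the disk spells a word $W(y_1,\dots,y_\kappa)$. It contains the $L$ letters of $\Gamma_0$ and two occurrences of each unknown $y_j^{\pm1}$. Since a filling exists, $W=1$ has a solution in $\pi_1(S)$. It suffices to find a solution of total length $O(L+\kappa)$, because we can then map the arcs accordingly and fill the disk. If the group is finite, this is immediate.

For the torus and the Klein bottle, there is a normal subgroup $\Lambda\cong\mathbb Z^2$ of index at most two on which all conjugations act by diagonal matrices with entries $\pm1$. For the Klein bottle group $\langle s,t\mid tst^{-1}=s^{-1}\rangle$, take $\Lambda=\langle s,t^2\rangle$. Write a solution as $y_j=\lambda_jr_j$, with $\lambda_j\in\Lambda$ and $r_j$ in a fixed set of coset representatives. Keep the $r_j$ fixed and move all the $\lambda_j$ to the front of $W$. The equation becomes
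$$
\sum_j B_j\lambda_j=-W(r_1,\dots,r_\kappa)\qquad\text{in }\Lambda .
$$
Each $B_j$ is a sum of two diagonal matrices with entries $\pm1$. The right side has coordinates of size $O(L+\kappa)$.

The two coordinates give two integer equations in separate unknowns, with coefficients in $\{0,\pm2\}$. Each is solvable, so each has a solution with at most one nonzero unknown, of size $O(L+\kappa)$. This is the required short solution. ∎

**Lemma 8 (Few Closed Tracks).** *If $\operatorname{Area}_\Sigma(\Gamma)<\infty$, some optimal normal filling has $O(\kappa)$ closed tracks.*

*Proof.* Choose an optimal normal filling with the fewest closed tracks. Each modification below does not increase the cost, and its result can be made normal without changing its tracks.

Suppose $S$ is nonorientable. Then $\partial\nu$ is one circle, which doubly covers $E$. The two rails of a two-sided closed track project to the same loop in $E$, so they have the same degree in $\partial\nu$. We could therefore remap the band between them into $\partial\nu$ and remove the track. Hence all closed tracks are one-sided. Disjoint one-sided curves are independent in $H_1(\Sigma;\mathbb Z_2)$, so there are at most $\kappa$ of them.

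Suppose $S$ is orientable, so that all tracks are two-sided. No closed track bounds a disk. Otherwise, enlarge that disk to contain the band of the track, and use $(*)$ to remap it into $S\setminus E$.

Now suppose two closed tracks bound an annulus. Enlarge it to an annulus $R$ that contains both bands, so that $\partial R$ maps into $\partial\nu$.

- On the sphere, contract each boundary loop of $R$ within its hemisphere. Join the two resulting points by a path that avoids $P$ and crosses $E$ at most once. This remaps $R$ at cost zero with at most one track.
- In positive genus, $E$ has infinite order in $H_1(S;\mathbb Z)$, so the two tracks have the same degree in $E$. If both boundary loops of $R$ lie on the same circle of $\partial\nu$, remap $R$ into that circle. If not, keep the band of the first track. Its inner rail lies on the same circle as the far boundary loop, and we remap the rest of $R$ into that circle.

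Each case reduces the number of closed tracks, a contradiction. So the closed tracks are disjoint, noncontractible, and pairwise nonparallel. By the usual Euler characteristic count, $\Sigma$ holds only $O(\kappa)$ such curves. ∎

### 4.2 Cutting a Filling into a Disk

We first build the list of paths along which we will cut. Let $S^\circ$ be the closure of $S\setminus\nu$. It contains no marked point. It consists of two disks if $S$ is a sphere, and is connected otherwise.

Choose disjoint proper arcs that cut each component of $S^\circ$ into one disk. Call their union $A$, and put $D=S^\circ\setminus A$. A tree-cotree decomposition yields such arcs in polynomial time, in general position and with polynomially many crossings with $G$.

Fix a vertex $v_0$ of $G$, and a path of polynomial complexity in $S\setminus P$ from $v_0$ to each component of $D$. These components are contractible. Therefore any path in $S\setminus P$ with both endpoints in $D$ closes up to a well-defined element of the free group $\pi_1(S\setminus P,v_0)=\pi_1(G,v_0)$. We call this element the **label** of the path and represent it by a reduced closed walk. Labels multiply under concatenation.

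Let $\mathcal L$ be the set of labels of the following paths with endpoints in $D$, taken in either direction:

1. paths inside $D$;
2. subpaths of an input curve that go around that curve at most once;
3. fibers of $\nu$ that avoid $P$;
4. paths in $\partial\nu$ without backtracking that make fewer than $K+1$ full turns.

Paths of the first kind have the trivial label. When a path of another kind slides, its label changes only when an endpoint passes $A$ or a fiber passes a marked point. So $\mathcal L$ consists of $(n+\kappa)^{O(1)}$ walks of length $(n+\kappa)^{O(1)}$, and it can be computed in that time.

A **scheme** consists of a graph $X\subset\Sigma$ and a label from $\mathcal L$ on each directed edge, with inverse labels in opposite directions. We require that:

- $X$ contains $\partial\Sigma$, and $\Sigma\setminus X$ is a single open disk;
- the product of the labels along each boundary circle is freely homotopic in $G$ to the input walk for that circle.

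The **word** $W_X$ of the scheme is the product of the labels around its face.

**Lemma 9 (Scheme to Filling).** *Every scheme satisfies $\operatorname{Area}_\Sigma(\Gamma)\le\operatorname{Area}_H(W_X)$.*

*Proof.* The labels define a map $X\to G$. Extend it over the face by an optimal contraction of $W_X$. Then attach collars that deform the boundary walks to the input walks inside $G$. The collars have zero area. ∎

**Theorem 10 (Filling to Scheme).** *If $\operatorname{Area}_\Sigma(\Gamma)<\infty$, some scheme with $O(\kappa)$ edges satisfies $\operatorname{Area}_H(W_X)=\operatorname{Area}_\Sigma(\Gamma)$.*

*Proof.* Let $f$ be the filling from Lemma 8. We draw a possibly large graph $Y$ whose faces are disks, thin it to $O(\kappa)$ edges, and check the labels.

*Step 1: The graph $Y$.* Let $\Sigma^\circ$ be the closure of the complement of the bands, so that $f(\Sigma^\circ)\subset S^\circ$. By general position, $f|_{\Sigma^\circ}$ and its restriction to $\partial\Sigma^\circ$ are transverse to $A$. Remove from $\Sigma^\circ$ a thin strip around each arc component of $f^{-1}(A)$.

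The whole boundary of each remaining piece maps into one component of $D$. That component is contractible, so we can redefine $f$ inside the piece to map into $D$. The cost does not change.

Every boundary circle of a piece contains a segment of $\partial\Sigma^\circ$. We can therefore cut the piece into a disk by disjoint arcs with endpoints on $\partial\Sigma^\circ$. Define the **bridges** to be

- these cutting arcs,
- the two long sides of each strip, and
- one generic fiber in the band of each closed track.

The bridges are pairwise disjoint and end on rails or on $\partial\Sigma$. Each maps to a path of kind 1 or 3.

Let $Y$ be the union of $\partial\Sigma$, the rails, and the bridges. Its vertices are the endpoints of rails and bridges, and they all map into $D$. Its faces are the cut pieces, the strips, the bands of arc tracks, and the cut bands of closed tracks. All of these are disks, so $Y$ is connected.

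*Step 2: Thinning $Y$.* Let $c=O(\kappa)$ be the number of closed rails. In the graph obtained from $Y$ by collapsing all of $\partial\Sigma$ to one vertex, every rail is a cycle. The rails and the collapsed vertex form a spanning subgraph with $c+1$ components. So there is a spanning tree $T$ that contains all but one edge of each rail, and exactly $c$ bridges.

In $\Sigma$, the edges of $T$ form a forest, each tree of which meets $\partial\Sigma$ exactly once. Hence $\Sigma\setminus(\partial\Sigma\cup T)$ is connected. We can thus choose a spanning tree of the dual graph of $Y$ that crosses only interior edges outside $T$. Delete the edges that it crosses. The faces merge into one open disk.

Suppose $\ell$ interior edges outside $T$ survive. The boundary has as many edges as vertices, and $T$ has as many edges as there are interior vertices. Euler's formula gives $\chi(\Sigma)=1-\ell$, so $\ell=\kappa$. In particular, at most $c+\kappa$ bridges survive.

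Consider an arc rail that has lost its non-tree edge and meets no surviving bridge. What remains of it is at most two paths dangling from $\partial\Sigma$, and we delete them. Every other rail is closed, contains one of the $\kappa$ surviving non-tree edges, or meets a surviving bridge. So only $O(\kappa)$ rails remain, and each has lost at most one edge.

Finally, suppress each vertex of degree two whose two edges lie on the same rail or both lie on $\partial\Sigma$. The result is a graph $X$ with one face and $O(\kappa)$ edges. Each edge is a bridge, a subpath of $\partial\Sigma$, or a subpath of a rail.

*Step 3: The labels.* Label each edge of $X$ by its image under $f$. Bridges and boundary edges have labels in $\mathcal L$.

The image of a subpath of a rail is homotopic within $\partial\nu$ to a path without backtracking. Suppose this path makes at least $K+1$ full turns. Then the adjacent track visits every marked point at least $K+1$ times, and (1) gives $\operatorname{cost}(f)\ge(K+1)\,a(S)$. If $a(S)=\infty$, this contradicts the finiteness of the cost. If $a(S)<\infty$, it contradicts Lemma 7. So this label is also in $\mathcal L$.

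The labels along each boundary circle multiply to the free homotopy class in $G$ of its input walk, so we have a scheme. Cutting $\Sigma$ along $X$ turns $f$ into a map of a disk with the same cost. Its boundary is homotopic to $W_X$ in $S\setminus P$. Thus $\operatorname{Area}_H(W_X)\le\operatorname{cost}(f)$, and Lemma 9 gives equality. ∎

### 4.3 Min-Area Homotopy in Polynomial Time

**Theorem 11 (Min-Area Filling).** *Given any surface $S$, a domain $\Sigma$ with $\kappa\ge1$, and boundary walks $\Gamma$, one can compute $\operatorname{Area}_\Sigma(\Gamma)$ in time $(n+\kappa)^{O(\kappa)}$. If the value is finite, a filling that attains it can be found in the same time. The constant in the exponent is absolute.*

*Proof.* Up to homeomorphism, a scheme with $O(\kappa)$ edges is specified by the following data:

- a polygon with $O(\kappa)$ sides, some of which are glued in pairs;
- an assignment of the input walks, with directions, to the resulting boundary circles;
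- a label on each edge.

There are $(\kappa+1)^{O(\kappa)}|\mathcal L|^{O(\kappa)}=(n+\kappa)^{O(\kappa)}$ choices, and we enumerate them all.

For each choice, check that the glued surface, with its directed boundary circles, is homeomorphic to $\Sigma$. By the classification of surfaces, it suffices to compare the Euler characteristic, orientability, and, in the orientable case, the relative directions of the boundary circles. Check the condition on boundary labels by cyclic reduction in $\pi_1(G)$. Then compute $\operatorname{Area}_H(W_X)$ by Theorem 5.

By Lemma 9 and Theorem 10, the smallest value found is $\operatorname{Area}_\Sigma(\Gamma)$, where we return $\infty$ if no choice passes the checks. The proof of Lemma 9 constructs the filling. ∎

Taking $\Sigma$ to be an annulus, and using Theorem 5 for paths, settles the homotopy problem.

**Corollary 12 (Min-Area Homotopy on Every Surface).** *A minimum-area homotopy between any two homotopic paths, or any two freely homotopic closed curves, on any compact surface can be computed in time polynomial in the complexity of the surface and the curves.*

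## 5 The Dependence on the Genus

We now show that the exponent in Theorem 11 is nearly optimal. Let $\Sigma_h$ be the orientable surface of genus $h$ with one boundary circle, so that $\kappa=2h$.

Let $G$ be a bouquet of unnested loops in the plane, each bounding a face of area one. Closed walks in $G$ are words in the loops. Write such a word $w$ around $\partial\Sigma_h$. An **arc system** is a family of disjoint arcs in $\Sigma_h$, each joining a letter to an inverse letter, with each position used at most once. The next lemma is the genus-$h$ version of Nie's correspondence.

**Lemma 13 (Unpaired Letters).** *$\operatorname{Area}_{\Sigma_h}(w)$ is the least number of positions left unpaired by an arc system.*

*Proof.* Draw disjoint cables from the inner marked points to the outer one, each crossing only its own loop. Pull them back by a regular filling of finite cost in general position. The component that starts at a given letter ends either at an inverse letter or at a preimage of an inner marked point. Each such preimage is an end of only one component. We obtain an arc system whose number of unpaired positions is at most the cost.

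Conversely, take an arc system. Map a strip around each arc to its loop, a half-disk at each unpaired letter onto its face, and everything else to the vertex. ∎

An instance of **2-CSP** consists of a simple graph, a finite set $Q$ of values, and a set $R_e\subseteq Q\times Q$ of allowed pairs for each edge $e$, which we direct arbitrarily. The question is whether the vertices can be given values so that every edge receives an allowed pair. The problem contains 3-coloring and the clique problem. It is therefore NP-hard, and W[1]-hard with respect to the number of edges.

**Theorem 14 (Sparse 2-CSP [16]; see also [13]).** *Unless ETH fails, no algorithm solves 2-CSP with $k$ edges in time $F(k)\,|Q|^{o(k/\log k)}$, for any computable function $F$.*

**Theorem 15 (Genus Hardness).** *Given a closed walk $w$ in a plane graph whose bounded faces have area one, and integers $h$ and $b$, deciding whether $\operatorname{Area}_{\Sigma_h}(w)\le b$ is NP-hard, and W[1]-hard with respect to $h$. Unless ETH fails, it cannot be done in time $F(h)\,n^{o(h/\log h)}$, for any computable function $F$.*

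*Proof.* Take a 2-CSP instance with $k\ge2$ edges. We may assume that its graph is connected and that every $R_e$ is nonempty.

*A triangulation.* Choose any rotation system for the graph. This embeds it cellularly in a closed orientable surface. In a face with boundary walk $v_1\cdots v_r$, insert a cycle $y_1\cdots y_r$ and a central vertex. Join each $y_i$ to $v_i$, to $v_{i+1}$, and to the center. Allow all pairs on the new edges.

We obtain an equivalent instance on a triangulation $\Delta$ with $\Theta(k)$ edges, in which every triangle has three distinct vertices. Let $\Delta_0,\Delta_1,\Delta_2$ be its numbers of vertices, edges, and triangles.

*The word.* We use a letter $s_v$ for each vertex, a letter $z_e$ for each edge, and a letter $x_{v,p}$ for each vertex $v$ and value $p$. For an edge $e$ from $u$ to $v$ and a pair $(p,q)\in R_e$, put
$$
\rho_e(p,q)=x_{u,p}^{-1}\,x_{v,q}.
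$$
The *tail block* of $e$ is the single letter $z_e$. The *head block* of $e$ is
$$
\prod_{(p,q)\in R_e}\rho_e(p,q)^{-1}\,z_e^{-1}\,\rho_e(p,q).
$$
Let $w_v$ be the concatenation of the blocks of the edge ends at $v$, in rotation order. Without reducing any words, set
$$
w=\prod_v s_v\,w_v\,s_v^{-1},
\qquad
h=\frac{\Delta_0+\Delta_1-\Delta_2}{2},
\qquad
b=\sum_e\bigl(|R_e|-1\bigr).
$$
By Euler's formula $h$ is an integer. Moreover, $h=\Theta(k)$ and $|w|=O(k|Q|^2)$.

The letter $z_e$ occurs once and $z_e^{-1}$ occurs $|R_e|$ times. So every arc system leaves at least $b$ positions unpaired. It leaves exactly $b$ if and only if it pairs all $s$-letters, all $x$-letters, and the single occurrence of each $z_e$. The arc at $z_e$ then *selects* one pair of $R_e$.

*The $s$-arcs and $z$-arcs use all the genus.* Let $N$ be a regular neighborhood of $\partial\Sigma_h$ together with these arcs. Since $N$ is orientable, it is determined by the positions of their endpoints, and $\chi(N)=-\Delta_0-\Delta_1$.

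To trace the boundary circles of $N$ other than $\partial\Sigma_h$, read along $w$, and on reaching one end of an arc, continue just after its other end. The $s$-arcs produce one circle that reads no letters, and they make each $w_v$ cyclic. With the $z$-arcs, the rule becomes the face-tracing rule for $\Delta$. So there are $\Delta_2+1$ circles: the empty one, and one for each triangle.

The complement of $N$ has these $\Delta_2+1$ boundary circles, and its Euler characteristic is
$$
(1-2h)+\Delta_0+\Delta_1=\Delta_2+1.
$$
It therefore consists of $\Delta_2+1$ disks. Conversely, for any selection of pairs, capping these circles with disks produces $\Sigma_h$. So every selection can be drawn.

*The $x$-arcs check consistency.* The $x$-letters can all be paired if and only if, on each of these disks, they spell a freely trivial word. In the head block of $e$, the $x$-letters after the selected $z_e^{-1}$ reduce to the selected $\rho_e(p,q)$, and those before it reduce to its inverse. So the disk for a triangle $u_1u_2u_3$ reads
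$$
\bigl(x_{u_1,p_1}^{-1}x_{u_2,q_2}\bigr)
\bigl(x_{u_2,p_2}^{-1}x_{u_3,q_3}\bigr)
\bigl(x_{u_3,p_3}^{-1}x_{u_1,q_1}\bigr),
$$
where $p_i$ and $q_i$ are the values selected for $u_i$ by the two sides of the triangle at $u_i$. This word is trivial exactly when $p_i=q_i$ for $i=1,2,3$.

Consecutive edges around a vertex share a triangle. Hence all these words are trivial exactly when, at every vertex, all incident edges select the same value. By Lemma 13, $\operatorname{Area}_{\Sigma_h}(w)\le b$ if and only if the 2-CSP instance is satisfiable. The reduction takes polynomial time and has $h=\Theta(k)$, so the three claims follow from the hardness of 2-CSP and Theorem 14. ∎

## References

1. S. J. Blank. *Extending Immersions and Regular Homotopies in Codimension 1.* PhD thesis, Brandeis University, 1967.
2. M. Brandenbursky, Ś. R. Gal, J. Kędra, and M. Marcinkowski. The cancellation norm and the geometry of bi-invariant word metrics. *Glasg. Math. J.*, 58:153–176, 2016.
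3. L. Buchbinder, Y. Kou, B. Krishnamoorthy, and K. R. Vixie. Existence of minimal homotopies for immersed planar curves. arXiv:2605.29474, 2026.
4. E. W. Chambers and M. Vejdemo-Johansson. Computing minimum area homologies. *Comput. Graph. Forum*, 2015. arXiv:1410.2320.
5. E. W. Chambers and Y. Wang. Measuring similarity between curves on 2-manifolds via homotopy area. *29th Symp. Comput. Geom.*, pages 425–434, 2013. arXiv:1303.7427.
6. H.-C. Chang, B. T. Fasy, B. McCoy, D. L. Millman, and C. Wenk. From curves to words and back again: Geometric computation of minimum-area homotopy. *WADS*, LNCS 14079, 2023. arXiv:2309.02383.
7. P. Creutz and M. Fitzi. The Plateau–Douglas problem for singular configurations and in general metric spaces. arXiv:2008.08922, 2020.
8. M. Culler. Using surfaces to solve equations in free groups. *Topology*, 20:133–145, 1981.
9. M. J. Dunwoody. The accessibility of finitely presented groups. *Invent. Math.*, 81:449–457, 1985.
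10. B. T. Fasy, S. Karakoç, and C. Wenk. On minimum area homotopies of normal curves in the plane. arXiv:1707.02251, 2017.
11. N. Heuer. Computing commutator length is hard. arXiv:2001.10230, 2020.
12. S. V. Ivanov. The bounded and precise word problems for presentations of groups. arXiv:1606.08036, 2016.
13. Karthik C. S., D. Marx, M. Pilipczuk, and U. Souza. Conditional lower bounds for sparse parameterized 2-CSP: A streamlined proof. arXiv:2311.05913, 2023.
14. O. Kharlampovich, I. G. Lysënok, A. G. Myasnikov, and N. W. M. Touikan. Quadratic equations over free groups are NP-complete. arXiv:0802.3839, 2008.
15. F. Lazarus and J. Rivaud. On the homotopy test on surfaces. *53rd Symp. Found. Comput. Sci.*, 2012. arXiv:1110.4573.
16. D. Marx. Can you beat treewidth? *Theory Comput.*, 6:85–112, 2010.
17. Z. Nie. On the minimum area of null homotopies of curves traced twice. arXiv:1412.0101, 2014.
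18. R. Nussinov and A. B. Jacobson. Fast algorithm for predicting the secondary structure of single-stranded RNA. *Proc. Natl. Acad. Sci. USA*, 77:6309–6313, 1980.
19. A. Yu. Ol'shanskii. Diagrams of homomorphisms of surface groups. *Sibirsk. Mat. Zh.*, 30(6):150–171, 1989.
20. W. P. Thurston. *The Geometry and Topology of Three-Manifolds.* Lecture notes, Princeton University, 1979.
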